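\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\cal N}}
\newcommand{\K}{{\cal K}}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{Asymptotic energy dependence of the spin-dependent Odderon\\ in elastic proton-proton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the high-energy behavior of the forward double helicity-flip ratio $R_2$ in the dipole model of elastic proton-proton scattering, where it has so far been computed numerically. We obtain upper and lower bounds from the Balitsky-Kovchegov equation, keeping the full leading-order kernel and all powers of the Odderon. With the coupling running in momentum space, $\ln|R_2|=-1.346L_s-0.391L_s^{1/3}+O(L_s^{1/6})$, where $L_s=\ln(Q_s^2/\Lambda_{\rm QCD}^2)$. At fixed coupling, $|R_2|$ stays between two constant multiples of $\tau^{2.19}e^{-6.57\tau}$, where $\tau=\ab Y$. This proves an Odderon decay rate estimated by Motyka and determines the power that multiplies it. In that case the single helicity-flip ratio $R_5$ is smaller than $R_2$ by at least one power of $\tau$.
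\end{abstract}

\maketitle

\section{Introduction}

The TOTEM measurement of the $\rho$ parameter at 13 TeV \cite{TOTEM} has renewed the interest in $C$-odd exchange in elastic proton-proton scattering. Such analyses normally neglect helicity flip. If the double helicity-flip amplitude $\phi_2$ survives at $t=0$, the optical point is instead given by
\begin{equation}
\left.\frac{d\sigma}{dt}\right|_{t=0}=\frac{\sigma_{\rm tot}^2}{16\pi}\left(1+\rho^2+2|r_2|^2\right),
\label{optical}
\end{equation}
where $r_2=R_2+iI_2$ is the ratio of $\phi_2$ to the non-flip amplitude \cite{Buttimore,HHPZ}.

The spin-dependent Odderon \cite{Zhou,Boussarie} generates such an amplitude, and its intercept in the linear regime is unity \cite{BLV}. Hagiwara, Hatta, Pasechnik and Zhou \cite{HHPZ} built a dipole model on this observation. They solved the Balitsky-Kovchegov (BK) equation \cite{Balitsky,Kovchegov} numerically, with running coupling, and found that $R_2$ decreases with energy and is about twice the single-flip ratio $R_5$. The law of this decrease was left open.

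It has long been known that saturation suppresses the Odderon \cite{KSW,HIIM}, and the effect is seen numerically \cite{Lappi,Yao}. The closest analytic work is that of Motyka \cite{Motyka}. At fixed coupling, he matched saddle points of the linear and saturated regimes. He found the critical dimension $1.044$, a suppression $e^{-4.13\ab Y}$ at the saturation scale $Q_s$, and the behavior $k/Q_s$ below that scale. These exponents are his; they were presented as approximate, with the prefactor undetermined. A leading-twist simplification of the equation was solved in Ref.~\cite{Contreras}. More recently, the linear evolution of the spin-dependent Odderon was computed from a three-quark wave function \cite{Benic}. We know of no proof of the decay rate, and of no asymptotic formula for the Odderon with running coupling.

In this paper we bound the solution of the nonlinear equation from both sides. At fixed coupling the bounds agree up to a constant factor. They confirm Motyka's exponents and show that the pure exponential must be multiplied by a growing power of $Y$. With running coupling they determine the first two terms in the logarithm of the Odderon. The resulting laws for the helicity amplitudes are Eqs.~(\ref{R2fixed}) and (\ref{R2run}).

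Along the way we need the position of the saturation front. Its expansion is known from Refs.~\cite{MT,MP}, whose Gaussian and Airy profiles we borrow. Turning such profiles into bounds is a method from the theory of the Fisher-KPP equation \cite{Bramson,HNRR}, extended to nonlocal diffusion in Ref.~\cite{Graham}. The BK kernel is singular and the momentum-space amplitude is unbounded, so we prove the required estimates directly.

In Sect.~\ref{Sec:amps} we write the helicity amplitudes in momentum space. In Sect.~\ref{Sec:evol} we show that the evolution preserves the sign of the Odderon. The bounds are derived in Sect.~\ref{Sec:bounds} and applied to $R_2$ and $R_5$ in Sect.~\ref{Sec:energy}. We conclude in Sect.~\ref{Sec:concl}. Two calculations are left to the appendices.

\section{Helicity amplitudes}
\label{Sec:amps}

In the model of Ref.~\cite{HHPZ}, one proton fluctuates into a quark with momentum fraction $z=1-\bar z$ and a scalar diquark. The pair scatters with the dipole $S$-matrix $S=P+iO$, which is taken to be independent of the impact parameter and obeys $S(-r_\perp)=S(r_\perp)^*$. We define the angle $\theta$ by $S_\perp\times r_\perp=r\cos\theta$, where $S_\perp$ is the target spin. Let $P_0(r)$ be the angular average of $P$, and $O_1(r)$ the coefficient of $\cos\theta$ in $O$. The results of Ref.~\cite{HHPZ} at $t\to0$ are $I_2=0$, $\sigma_{\rm tot}\propto{\cal D}$ and
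\begin{gather}
R_2=-\frac{M}{\cal D}\int_0^1\! dz\,\bar z\int\! dr\,r^2\Phi_fO_1,\qquad
R_5=\frac{M}{2\cal D}\int_0^1\! dz\,\bar z\left(z-\tfrac12\right)\int\! dr\,r^2\Phi_nO_1,\nonumber\\
{\cal D}=\int_0^1\! dz\,\bar z\int\! dr\,r\,\Phi_n(1-P_0).
\end{gather}
The wave function overlaps are
\begin{equation}
\Phi_n=M\left[(Mz+m_q)^2K_0^2+\tilde M^2K_1^2\right],\qquad
\Phi_f=(Mz+m_q)\frac{\tilde M}{r}K_0K_1,
\end{equation}
where the Bessel functions have argument $\tilde Mr$ and $\tilde M^2=\bar zm_q^2+zm_s^2-z\bar zM^2$. We take positive masses with $m_q+m_s>M$, so that $\tilde M$ is bounded away from zero.\footnote{At the threshold $m_q+m_s=M$ quoted in Ref.~\cite{HHPZ}, $\tilde M=|zM-m_q|$ and the $z$-integral in ${\cal D}$ diverges.}

We now introduce the real function
\begin{equation}
\N(k_\perp)=\int\frac{d^2r_\perp}{2\pi r^2}\,e^{ik_\perp\cdot r_\perp}\left[1-S(r_\perp)\right]=\N_e+\N_o .
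\end{equation}
Its parts $\N_e$ and $\N_o$, even and odd in $k_\perp$, are the Pomeron and the Odderon. Let $n(k)$ be its angular average and $u(k)$ the coefficient of $\cos\theta$. Then
\begin{equation}
1-P_0=r^2\int dk\,kJ_0(kr)\,n(k),\qquad O_1=r^2\int dk\,kJ_1(kr)\,u(k).
\end{equation}
To do the $r$-integrals we use the product formula \cite{DLMF}
\begin{equation}
K_\mu(x)K_\nu(x)=2\int_0^\infty d\vartheta\,K_{\mu+\nu}(2x\cosh\vartheta)\cosh[(\mu-\nu)\vartheta].
\end{equation}
This gives
\begin{gather}
R_2=-\frac{M}{\cal D}\int\! dz\,\bar z\int\! dk\,k\,W_f\,u,\qquad
R_5=-\frac{M}{2\cal D}\int\! dz\,\bar z\left(z-\tfrac12\right)\int\! dk\,k\,\frac{\partial W_n}{\partial k}\,u,\nonumber\\
{\cal D}=\int\! dz\,\bar z\int\! dk\,k\,W_n\,n,
\label{Rk}
\end{gather}
where, with ${\cal M}=2\tilde M\cosh\vartheta$,
\begin{align}
W_f&=(Mz+m_q)\int_0^\infty d\vartheta\,\frac{8k{\cal M}^2}{(k^2+{\cal M}^2)^3},\nonumber\\
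W_n&=M\int_0^\infty d\vartheta\,\frac{8(Mz+m_q)^2({\cal M}^2-k^2)+16\tilde M^2{\cal M}^2}{(k^2+{\cal M}^2)^3}.
\end{align}

From now on momenta are in units of $\Lambda_{\rm QCD}$. The letters $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. Uniformly in $z$, the weights satisfy
\begin{equation}
W_f\asymp\frac{k}{(1+k^2)^2},\qquad
|W_n|+(1+k)|\partial_kW_n|\le\frac{C\ln(2+k)}{(1+k)^4},\qquad
\int dk\,kW_n=M.
\label{weights}
\end{equation}
Since $W_f$ is positive, a lower bound on $u$ will give a lower bound on $|R_2|$.

\section{Pomeron and Odderon in momentum space}
\label{Sec:evol}

With $L=\ln k^2$ and $Y=\ln(s/s_0)$, the coupled Pomeron-Odderon equations \cite{HIIM,Motyka} combine into
\begin{equation}
\partial_Y\N=\ab(L)\left(\K\N-\N^2\right),\qquad
\K f(k_\perp)=\int\frac{d^2q_\perp}{\pi q^2}\left[f(k_\perp+q_\perp)-\Theta(k-q)f(k_\perp)\right].
\label{BK}
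\end{equation}
We treat two cases. Either $\ab=\alpha_sN_c/\pi$ is fixed, or it runs with $k$ as in Refs.~\cite{GMS,MP},
\begin{equation}
\ab(L)=\frac{1}{\beta\max(L,1)},\qquad \beta=\frac{11N_c-2n_f}{12N_c}.
\label{run}
\end{equation}
As is customary, we take the existence of a regular solution for granted. Regular means $C^1$ in $Y$ and locally H\"older in $k_\perp\ne0$, with $\N$ bounded below and $k|\N|$ bounded on finite $Y$-intervals.

On functions $f(L)\cos j\theta$ with $j=0,1$, the kernel reduces to an operator $\K_j$ with
\begin{equation}
\K_je^{-\gamma L}=\chi_j(\gamma)e^{-\gamma L},\qquad
\chi_j(\gamma)=2\psi(1)-\psi\left(\gamma+\tfrac j2\right)-\psi\left(1-\gamma+\tfrac j2\right).
\end{equation}
By Gauss's integral for $\psi$, this operator is
\begin{equation}
e^{-jL/2}\K_j\big[e^{jL/2}U\big]=\int_L^\infty U+\int_0^\infty\frac{dy}{e^y-1}\left[U(L+y)+e^{-jy}U(L-y)-2U(L)\right].
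\label{Kj}
\end{equation}
We write $[x]_\pm=\max(\pm x,0)$ and set $\Theta(0)=1$. Three consequences of Eq.~(\ref{Kj}) will be used repeatedly:
\begin{align}
\K_0\,\tfrac12[L]_-&=\tfrac14[L]_-^2+\tfrac12{\rm Li}_2(e^{-|L|}),\label{E1}\\
e^{-jL/2}\K_j\big[e^{jL/2}U\big]&\le\int_L^\infty U\qquad\text{if }0\le U\le1\text{ and }U(L)=1,\label{E2}\\
e^{-jL/2}\K_j\big[e^{jL/2}\Theta(L_2-L)\big]&=\ln(e^d-1)-j\ge d-\tfrac12-j\qquad\text{if }d=L_2-L\ge1.\label{E3}
\end{align}

The Pomeron has the usual critical dimension $\gamma_0$ and velocity $v$. The critical dimension $\gamma_1$ of the Odderon is fixed by the same velocity \cite{Motyka}:
\begin{equation}
v=\frac{\chi_0(\gamma_0)}{\gamma_0}=\chi_0'(\gamma_0)=\chi_1'(\gamma_1).
\end{equation}
We abbreviate $\chi_j^*=\chi_j(\gamma_j)$, $D_j=\frac12\chi_j''(\gamma_j)$ and $d_j=(D_j/\chi_j^*)^{1/3}$. The rounded values are $v=4.883$ and
\begin{equation}
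\begin{array}{c|cccc}
j&\gamma_j&\chi_j^*&D_j&d_j\\\hline
0&0.6275&3.065&24.26&1.993\\
1&1.044&0.967&11.38&2.274
\end{array}
\end{equation}

The initial condition is assumed to be even in $\theta$ and to have the following properties.
\begin{itemize}
\item[(i)] $\N=\frac12[L]_-+O(1)$, and $\N=O(k^{-2\beta_0})$ at large $k$ for some $\beta_0\in(\gamma_0,1)$.
\item[(ii)] $\N_o\cos\theta\ge0$ and $u>0$, with $u\asymp k$ at small $k$ and $u=O(k^{-2\beta_1})$ at large $k$ for some $\beta_1\in(\gamma_1,\frac32)$. The opposite sign follows by reflection.
\item[(iii)] $\N\ge0$.
\end{itemize}
The initial condition of Ref.~\cite{HHPZ} is $S=e^{-r^2Q_{s0}^2/4}\,[1+i\kappa(Q_{s0}r)^3\cos\theta]$, or
\begin{equation}
\N=\tfrac12E_1(p)+4\kappa\sqrt p\,e^{-p}\cos\theta,\qquad p=k^2/Q_{s0}^2.
\label{gauss}
\end{equation}
For $\kappa>0$ it obeys (i) and (ii), but it violates (iii) at large $k$. Appendix~\ref{App:gauss} shows that it becomes positive after a finite rapidity $Y_0$ when $\kappa\le1/16$, the value used in Ref.~\cite{HHPZ}. All our results therefore cover it.\footnote{If the term $\N_o^2$ is dropped from the Pomeron equation, as in Ref.~\cite{KSW}, then $\N_e$ solves Eq.~(\ref{BK}) by itself. Our arguments then apply to $\N_e$ in place of $\N$, and the results hold for every $\kappa\neq0$.}

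Our tool is the following comparison principle. Let $F$ be lower semicontinuous with $kF$ bounded below, and let $W$ be bounded below, both on finite $Y$-intervals. If $F\ge0$ initially, and
\begin{equation}
\partial_YF\ge\ab\,(\K F-WF)\qquad\text{wherever }F<0,
\label{comp}
\end{equation}
then $F\ge0$ at all later $Y$.

To prove it, put $h=e^{-L/4}+e^{-3L/4}$, so that $\K h=\chi_0(\frac14)h$. The function $F+\epsilon e^{CY}h$ is positive initially and at large $|L|$. At its first zero, its left $Y$-derivative is nonpositive, while $\K$ acting on it is nonnegative. This contradicts Eq.~(\ref{comp}) when $C>\sup\ab\,[\chi_0(\frac14)-W]$. Letting $\epsilon\to0$ completes the proof.

The same argument works for $\K_1$. It also compares two functions in Eq.~(\ref{BK}), with $F$ their difference and $W$ their sum. We call a function a supersolution or a subsolution if it obeys the evolution equation with $\ge$ or $\le$. At kinks, the inequalities below hold for both one-sided derivatives.

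The odd part of Eq.~(\ref{BK}) is exactly
\begin{equation}
\partial_Y\N_o=\ab\,(\K\N_o-2\N_e\N_o).
\end{equation}
The solution stays even in $\theta$, so $\N_o$ is odd under the reflection $k_\perp\to\bar k_\perp$ that sends $\theta$ to $\pi-\theta$. On the half-plane $\cos\theta>0$, the real emission kernel acting on such functions is proportional to
\begin{equation}
|k_\perp-k'_\perp|^{-2}-|k_\perp-\bar k'_\perp|^{-2}>0.
\end{equation}
We can thus repeat the above proof on the half-plane. At a first zero of $\N_o+\epsilon e^{CY}h$ we have
\begin{equation}
\K\N_o\ge-\epsilon e^{CY}\K(h\,{\rm sgn}\cos\theta)\ge-\epsilon e^{CY}\K h,
\end{equation}
which gives the same contradiction. Hence $\N_o\cos\theta\ge0$ for all $Y$.

Projecting onto $\cos\theta$, we obtain
\begin{equation}
\partial_Yu=\ab\,(\K_1u-Vu),\qquad
V=\frac{\int d\theta\,2\N_e\,\N_o\cos\theta}{\int d\theta\,\N_o\cos\theta}.
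\label{ueq}
\end{equation}
No higher harmonic has been neglected here. Because $V$ is an average of $2\N_e$ with a nonnegative weight, it inherits every angle-independent bound on $2\N$. Where the weight vanishes identically, we take $V=2n$.

Finally, we need bounds on finite $Y$-intervals. By Eq.~(\ref{E1}), $\frac12[L+C]_-$ is a stationary subsolution. It lies below $\N$ from $Y_0$ on, where $Y_0=0$ if (iii) holds. It follows that $\N>0$ for $Y>Y_0$, since at a zero we would have $\partial_Y\N\le0<\K\N$. By Eqs.~(\ref{E1}) and (\ref{E2}), the function $\frac12[L]_-+C_0e^{C_1Y}\min(1,e^{-\beta_0L})$ is a supersolution for large $C_0$ and $C_1$. On any finite interval, therefore,
\begin{equation}
\tfrac12[L]_--C\le\N\le\tfrac12[L]_-+C\min(1,e^{-\beta_0L}),
\label{fin1}
\end{equation}
and $V=[L]_-+O(1)$.

Next, $f=\min(e^{L/2},e^{-\beta_1L})$ satisfies $\K_1f\le([L]_-+C)f$. For any $L_1$, the function $f=e^{L/2}\min(1,[L_1+1-L]_+)$ satisfies $\K_1f\ge([L]_--C)f$. Indeed, the last integral in Eq.~(\ref{Kj}) is then bounded, continuous, and positive at the endpoint $L_1+1$. Multiplying these two functions by $e^{\pm C_1Y}$ and comparing with Eq.~(\ref{ueq}), we get
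\begin{equation}
c\,e^{L/2}\,\Theta(L_1-L)\le u\le C\min(e^{L/2},e^{-\beta_1L}).
\label{fin2}
\end{equation}
Equations (\ref{fin1}) and (\ref{fin2}), together with $\N>0$, allow us to start each comparison below at as large a rapidity as we wish.

\section{Bounds on the Pomeron and the Odderon}
\label{Sec:bounds}

Consider a frame moving along an increasing trajectory $X(Y)$. Put $x=L-X$ and $d\tau=\ab(X)dY$, and let a dot denote $d/d\tau$. At fixed coupling, $\tau=\ab Y$. For $j=0,1$ we define a width $\ell$, a profile $f$ and a number $E$ by
\begin{equation}
\begin{array}{llll}
\text{fixed:}&\ell=\sqrt{D_j\tau},\quad&f(\zeta)=\zeta e^{-\zeta^2/4},\quad&E=\frac32,\\[3pt]
\text{running:}\quad&\ell=d_jX^{1/3},&f(\zeta)={\rm Ai}(\zeta-\xi),\quad&E=\xi,
\end{array}
\end{equation}
where $-\xi=-2.338$ is the first zero of the Airy function. Our trial functions are
\begin{gather}
\Psi_j^\pm=a_j^\pm\,e^{-\gamma_jx}\,w^\pm,\qquad
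w^\pm=\ell f(x/\ell)\pm\frac{B\sqrt x}{(1+x^2/\ell^2)^2}\quad(x\ge1),\label{trial}\\
\frac{d\ln a_j^\pm}{d\tau}=\chi_j^*-\gamma_j\dot X-\frac{ED_j}{\ell^2}\pm\frac{B'}{\ell^{5/2}}.\label{amp}
\end{gather}
For $x<1$ we set $w^\pm(x)=w^\pm(1)$. The terms with $B$ and $B'$ are designed to dominate every correction to the diffusion approximation.

Appendix~\ref{App:trial} shows that there are constants $B$, $B'$, $x_*$ and $x_1$ with the following properties. For any trajectory with $\dot X=v+O(\ell^{-2})$, and all sufficiently large $Y$,
\begin{gather}
\pm\left(\ab^{-1}\partial_Y-\K_j\right)\Psi_j^\pm\ge c\,a_j^\pm\,e^{-\gamma_jx}x^{-7/2}\qquad(x\ge x_*),\label{key}\\
c\,(1+[x]_+)^{-7/2}\le w^+\le C(1+[x]_+),\qquad w^-\le C[x]_+,\label{wb}\\
w^-\ge cx\qquad(x_1\le x\le\ell).\label{wl}
\end{gather}
Moreover, $w^-<0$ for $x\le x_*$ and, at each $Y$, for large $x$. The constants do not depend on the trajectory.

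We cap the upper trial function by defining
\begin{equation}
U_j(x)=\min\left\{1,\;K\,e^{-(\gamma_j+j/2)x}\,w^+\right\},
\end{equation}
with $K$ so large that $U_j=1$ for $x\le x_*$. By Eq.~(\ref{wb}), there is a constant $C_2$ such that $U_j<1$ for $x>C_2$ and $\int_x^\infty U_j\le[x]_-+C_2$. Where $U_j<1$, the function $a_j^+e^{jx/2}U_j$ touches $K\Psi_j^+$ from below, so it inherits the inequality (\ref{key}).

We begin with the Pomeron. Let $X^\pm$ be trajectories on which $a_0^\pm=1$, that is,
\begin{equation}
\dot X^\pm=v-\frac{ED_0}{\gamma_0\ell^2}\pm\frac{B'}{\gamma_0\ell^{5/2}}.
\label{Xdot}
\end{equation}
Integration gives $X^\pm=L_s+O(1)$ at fixed coupling and $X^\pm=L_s+O(L_s^{1/6})$ with running coupling, where
\begin{equation}
L_s\equiv\ln Q_s^2=
\begin{cases}
v\tau-\dfrac{3}{2\gamma_0}\ln\tau&\text{(fixed)},\\[6pt]
\lambda-\dfrac34\xi d_0\lambda^{1/3},\quad\lambda=\sqrt{2vY/\beta}\quad&\text{(running)}.
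\end{cases}
\label{Ls}
\end{equation}
These are the expressions of Refs.~\cite{MT,MP}.

For the upper bound, take $X=X^+$ and $\overline\N=\frac12[x]_-+AU_0$. Where $U_0=1$, Eqs.~(\ref{E1}) and (\ref{E2}) give
\begin{equation}
\K_0\overline\N-\overline\N^{\,2}\le1+AC_2-A^2\le0\le\partial_Y\overline\N
\end{equation}
for large $A$. Where $U_0<1$, the term $\frac12[x]_-$ contributes at most $e^{-x}$ to $\K_0\overline\N$. For large $A$, this is smaller than the margin in Eq.~(\ref{key}). A large $A$ also ensures $\N\le\overline\N$ at the starting rapidity, by Eq.~(\ref{fin1}). Hence $\N\le\overline\N$ from then on.

For the lower bound, take $X=X^-$. The function $\epsilon[\Psi_0^-]_+$ has compact support. It is a subsolution for small $\epsilon$, because its square is at most $C\epsilon^2x^2e^{-2\gamma_0x}$, again below the margin in Eq.~(\ref{key}). By Eq.~(\ref{wl}), it follows that $\N\ge\epsilon'$ on $x_1\le x\le x_1+1$, for some $\epsilon'\in(0,\frac12]$.

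To extend this to smaller momenta, consider
\begin{equation}
\underline\N=\tfrac12[x+A]_-+\epsilon'\,\Theta(x_1+1-x).
\end{equation}
It lies below $\N$ for $x\ge x_1$. It also does so at the starting rapidity, once $\epsilon'$ is small and $A$ is large. For $x<x_1$, Eqs.~(\ref{E1}) and (\ref{E3}) give
\begin{equation}
\K_0\underline\N-\underline\N^2\ge\epsilon'\left(x_1-x-[x+A]_-\right).
\end{equation}
For $x>-A$ the right-hand side is positive and $\partial_Y\underline\N=0$. For $x\le-A$ it exceeds $\epsilon'A$, while $\ab^{-1}\partial_Y\underline\N\le v$. Thus $\underline\N$ is a subsolution on $x<x_1$ if $A\ge v/\epsilon'$.

Altogether, for large $Y$,
\begin{equation}
[L-X^-+C]_-\;\le\;2\N,\;V\;\le\;[L-X^+]_-+C\min\left(1,e^{-(L-X^+)/2}\right).
\label{front}
\end{equation}
In particular, every level set of $\N$ lies within the stated error of $L_s$.

We now turn to the Odderon. For the upper bound, take $X=X^--x_0$ and
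\begin{equation}
\overline u=A\,a_1^+e^{x/2}U_1.
\end{equation}
Where $U_1<1$, this is a supersolution of Eq.~(\ref{ueq}) because $V\ge0$. Where $U_1=1$, we have $x\le C_2$, and Eqs.~(\ref{E2}), (\ref{amp}) and (\ref{front}) give
\begin{equation}
\K_1\overline u\le([x]_-+C_2)\,\overline u,\qquad
\ab^{-1}\partial_Y\overline u\ge-C\,\overline u,\qquad
V\ge[x]_-+x_0-C.
\end{equation}
For large $Y$ these constants are independent of $x_0$. So $\overline u$ is a supersolution everywhere once $x_0$ is large. Choosing $A$ according to Eq.~(\ref{fin2}), we obtain $u\le\overline u$.

For the lower bound, take $X=X^++x_0$. On $x\ge x_*$ we have $Vw^-\le Cxe^{-(x+x_0)/2}$, which is below the margin in Eq.~(\ref{key}) for large $x_0$. Therefore
\begin{equation}
u\ge\epsilon\,[\Psi_1^-]_+ .
\label{ulow}
\end{equation}
For any fixed $x_2$ and large $Y$, this implies $u\ge\epsilon'a_1^-e^{x/2}$ on $x_1\le x\le x_2$. Now consider
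\begin{equation}
\underline u=\epsilon'a_1^-e^{x/2}\,\Theta(x_2-x).
\end{equation}
On $x<x_1$ it decreases with $Y$, and Eqs.~(\ref{E3}) and (\ref{front}) give
\begin{equation}
\K_1\underline u-V\underline u\ge\left(x_2-x-\tfrac32-[x]_--C\right)\underline u\ge0
\end{equation}
if $x_2\ge x_1+C+\frac32$. We fix such an $x_2$, then the starting rapidity, and then $\epsilon'$ using Eq.~(\ref{fin2}). Comparison yields $u\ge\underline u$. In this step, the logarithm $[x]_-$ from real emission cancels the one in $V$. This is why we needed the exact slope in Eq.~(\ref{front}).

It remains to integrate Eq.~(\ref{amp}). At fixed coupling the $B'$ term is integrable, so both $a_1^+$ and $a_1^-$ are comparable to
\begin{equation}
a(\tau)=\tau^{-3/2}e^{\chi_1^*\tau-\gamma_1L_s}
=\tau^{\frac32\left(\frac{\gamma_1}{\gamma_0}-1\right)}e^{-\omega\tau},\qquad
\omega=v\gamma_1-\chi_1^*=4.131.
\label{afixed}
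\end{equation}
The two bounds then match:
\begin{equation}
u\asymp a(\tau)\times
\begin{cases}
k/Q_s,&k\le Q_s,\\[3pt]
(1+L-L_s)\,(Q_s/k)^{2\gamma_1},\quad&0\le L-L_s\le\sqrt\tau.
\end{cases}
\label{ufixed}
\end{equation}
The upper bound holds for all $k\ge Q_s$. Equation (\ref{ufixed}) contains the exponents of Ref.~\cite{Motyka}. It supplements them with the logarithm above $Q_s$ and the factor $\tau^{0.996}$ in Eq.~(\ref{afixed}).

With running coupling we have $D_j/\ell^2=\chi_j^*d_jX^{-2/3}$. On both shifted trajectories, Eq.~(\ref{Xdot}) gives
\begin{equation}
\dot X=v\left[1-\xi d_0X^{-2/3}+O(X^{-5/6})\right].
\end{equation}
Dividing Eq.~(\ref{amp}) by $\dot X$, we find
\begin{equation}
\frac{d\ln a_1^\pm}{dX}=\frac{\chi_1^*}{v}-\gamma_1-\frac{\chi_1^*}{v}\,\xi\,(d_1-d_0)X^{-2/3}+O(X^{-5/6}).
\end{equation}
Hence, uniformly for $k\le Q_s$,
\begin{equation}
u=\frac{k}{Q_s}\exp\left[-\sigma L_s-\sigma'L_s^{1/3}+O(L_s^{1/6})\right],
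\label{urun}
\end{equation}
where
\begin{equation}
\sigma=\gamma_1-\frac{\chi_1^*}{v}=0.846,\qquad
\sigma'=\frac{3\xi\chi_1^*}{v}(d_1-d_0)=0.391.
\end{equation}
The second term does not follow from substituting $\ab(Q_s)$ into the fixed-coupling rate. The Pomeron and the Odderon each occupy an Airy layer of width $d_jL_s^{1/3}$ ahead of the front, and $\sigma'$ measures the difference between the two widths.

\section{Energy dependence of the helicity amplitudes}
\label{Sec:energy}

We now insert the bounds into Eq.~(\ref{Rk}). Since $u>0$ and $W_f>0$, the numerator of $R_2$ never changes sign during the evolution.

For the denominator, we use Eqs.~(\ref{weights}) and (\ref{front}) together with $\big|[L-L_s]_--L_s\big|\le|L|$. This gives
\begin{equation}
{\cal D}=\frac M4L_s+O(1)\quad\text{(fixed)},\qquad
{\cal D}=\frac M4L_s+O(L_s^{1/6})\quad\text{(running)}.
\end{equation}
The numerator of $R_2$ is comparable to
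\begin{equation}
\int dL\,\frac{k^4}{(1+k^2)^2}\,\frac uk .
\end{equation}
The bounds $\underline u$ and $\overline u$ show that this integral lies between $c\,a_1^-X^+e^{-X^+/2}$ and $C\,a_1^+X^-e^{-X^-/2}$. The factors $X^\pm\simeq L_s$ come from the range $1<k<Q_s$, and they cancel against ${\cal D}$.

At fixed coupling we thus obtain $|R_2|\asymp a(\tau)/Q_s$. In the numerator of $R_5$, we use $u\le Ca(\tau)k/Q_s$ for all $k$. The integral $\int dk\,k^2|\partial_kW_n|$ converges, so no factor $L_s$ appears there. We arrive at
\begin{equation}
\boxed{\;|R_2|\asymp\tau^{\frac32\left(\frac{\gamma_1+1/2}{\gamma_0}-1\right)}e^{-(\omega+v/2)\tau},\qquad
|R_5|\le\frac{C}{\tau}\,|R_2|\;}
\label{R2fixed}
\end{equation}
The power of $\tau$ is $2.19$ and the rate is $6.57$. In particular, the ratio $|R_2/R_5|$ cannot stay near a constant at fixed coupling: it grows at least linearly with $Y$. The reason is that $\Phi_f$ has an extra logarithm at small $r$ compared with $\Phi_n$.

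With running coupling, the same estimates give
\begin{equation}
\boxed{\;\ln|R_2|=-\left(\sigma+\tfrac12\right)L_s-\sigma'L_s^{1/3}+O(L_s^{1/6})\;}
\label{R2run}
\end{equation}
and $\ln|R_5|$ is bounded above by an expression of the same form. In terms of the energy, Eq.~(\ref{Ls}) turns this into
\begin{equation}
\ln|R_2|=-\left(\sigma+\tfrac12\right)\lambda
+\left[\tfrac34\xi d_0\left(\sigma+\tfrac12\right)-\sigma'\right]\lambda^{1/3}+O(\lambda^{1/6}),
\end{equation}
with $\lambda=\sqrt{(2v/\beta)\ln(s/s_0)}$. The two coefficients are $-1.346$ and $4.31$. With running coupling, $R_2$ therefore falls more slowly than any power of $s$, but faster than any power of $\ln s$.

Since $\omega=v\sigma$, the two cases share the same leading dependence on the saturation scale,
\begin{equation}
|R_2|=Q_s^{-(2\sigma+1)+o(1)},\qquad 2\sigma+1=2.69.
\label{univ}
\end{equation}
None of these exponents depends on $\kappa$, $Q_{s0}$ or the masses in the wave function. The helicity-flip term $2|r_2|^2$ in Eq.~(\ref{optical}) falls as $Q_s^{-5.38+o(1)}$.

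\section{Conclusions}
\label{Sec:concl}

We have determined the asymptotic energy dependence of the forward double helicity-flip amplitude in the model of Ref.~\cite{HHPZ}. The evolution preserves the sign of the Odderon on a half-plane in momentum space. Its first harmonic then obeys an exact one-dimensional equation, which can be bounded from both sides without truncating the kernel or the angular expansion. At fixed coupling this determines $R_2$ up to a bounded factor. With running coupling it gives the leading power of $Q_s$ and the correction $e^{-\sigma'L_s^{1/3}}$. The results hold for all initial conditions satisfying (i)--(iii), and for that of Ref.~\cite{HHPZ}.

Several limitations should be stated. The laws are asymptotic, and we have not determined their constants, so they do not give the value of $R_2$ at the LHC. The numerical study of Ref.~\cite{HHPZ} used the coordinate-space running coupling of Ref.~\cite{Balitsky2}. We expect Eq.~(\ref{R2run}) to hold there too, but have proved it only for Eq.~(\ref{run}). For $R_5$ we have only an upper bound, and we have not studied $I_5$.

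The most important extension is to include the impact parameter. The periphery of the proton is less saturated than its center and may give a more slowly falling amplitude. Treating it is also necessary for reaching the dip region of $d\sigma/dt$.

\appendix

\section{Estimate of the trial functions}
\label{App:trial}

Here we prove Eqs.~(\ref{key})--(\ref{wl}). We drop the index $j$ on $\gamma$, $\chi^*$ and $D$, and a prime on $w$ denotes $\partial_x$. From Eq.~(\ref{Kj}) and $\chi_j'(\gamma_j)=v$,
\begin{equation}
e^{\gamma x}\K_j(e^{-\gamma x}w)=\chi^*w-vw'+{\cal L}w,\qquad
{\cal L}w=\int dy\,\nu(y)\left[w(x+y)-w(x)-yw'(x)\right],
\end{equation}
where
\begin{equation}
\nu(y)=\frac{e^{-(\gamma+j/2)y}\,\Theta(y)+e^{(1-\gamma+j/2)y}\,\Theta(-y)}{1-e^{-|y|}}.
\end{equation}
This density is positive, has exponential tails, and satisfies $\int dy\,y^2\nu=2D$. It follows that $(\ab^{-1}\partial_Y-\K_j)\Psi^\pm=a^\pm e^{-\gamma x}{\cal P}w^\pm$, with
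\begin{equation}
{\cal P}w=\eta\left[\partial_\tau w-\dot Xw'+(\chi^*+\mu)w\right]-\chi^*w+vw'-{\cal L}w,\qquad
\mu=-\frac{ED}{\ell^2}\pm\frac{B'}{\ell^{5/2}}.
\end{equation}
Here $\eta=\ab(X)/\ab(L)$ equals $1$ at fixed coupling and $1+x/X$ with running coupling.

Write $\zeta=x/\ell$ and $w^\pm=\ell f(\zeta)\pm B\ell^{1/2}g(\zeta)$, where $g=\zeta^{1/2}(1+\zeta^2)^{-2}$. The leading part of ${\cal P}$ is
\begin{equation}
{\cal P}_0=\partial_\tau-D\partial_x^2-\frac{ED}{\ell^2}\quad\text{(fixed)},\qquad
{\cal P}_0=-D\partial_x^2+\frac{\chi^*x}{X}-\frac{ED}{\ell^2}\quad\text{(running)}.
\end{equation}
In both cases ${\cal P}_0(\ell f)=0$ and ${\cal P}_0(\ell^{1/2}g)=D\ell^{-3/2}Hg$, where, respectively,
\begin{equation}
H=-\partial_\zeta^2-\tfrac12\zeta\partial_\zeta-\tfrac54,\qquad
H=-\partial_\zeta^2+\zeta-\xi.
\end{equation}
As $\zeta\to0$, $Hg\simeq\frac14\zeta^{-3/2}$. As $\zeta\to\infty$, $Hg\simeq\frac12\zeta^{-7/2}$ in the first case and $Hg\simeq\zeta^{-5/2}$ in the second. Thus $Hg$ is positive at both ends. Since $f>0$ in between, there is a $b>0$ such that
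\begin{equation}
Hg+bf\ge c\,\Gamma,\qquad
\Gamma=\frac{\zeta^{-3/2}}{(1+\zeta)^2}\quad\text{(fixed)},\qquad
\Gamma=\frac{\zeta^{-3/2}}{1+\zeta}\quad\text{(running)}.
\end{equation}
We take $B\ge1$ and $B'=bDB$. Then ${\cal P}_0w^\pm$ and the $B'$ term acting on $\ell f$ together contribute at least $c\,\Delta$ to $\pm{\cal P}w^\pm$, where
\begin{equation}
\Delta=B\ell^{-3/2}\Gamma\ge Bx^{-3/2}(1+x)^{-2}\qquad(\ell\ge1).
\label{Delta}
\end{equation}

The remaining terms are bounded as follows, for $x\ge2$. We use that $f$ and its derivatives decay faster than any power.
\begin{enumerate}
\item The jumps $|y|\le x/2$ in ${\cal L}w-Dw''$ are bounded by $C\sup_{[x/2,3x/2]}|w'''|$. The $f$ part is $O(\ell^{-1/2})\Delta$. The $g$ part is at most $CBx^{-5/2}(1+\zeta)^{-4}=O(1/x)\Delta$.
\item The jumps $|y|>x/2$ give $O(Be^{-cx})=O(x^{7/2}e^{-cx})\Delta$, because $w$ is Lipschitz with constant $O(B)$.
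\item The drift $(v-\dot X)w'=O(\ell^{-2})w'$ is $O(\ell^{-1/2})\Delta$, because $|g'|\le C\Gamma$.
\item The $B'$ term acting on $B\ell^{1/2}g$ is $O(B\ell^{-1/2})\Delta$, because $g\le C\Gamma$.
\item With running coupling there are also the terms $\eta\,\partial_\tau w$ and $(x/X)(\mu w-\dot Xw')$. Here $\dot\ell/\ell=O(\ell^{-3})$, $x/X=O(\zeta\ell^{-2})$, and $(1+\zeta)(g+\zeta|g'|)\le C\Gamma$. Both terms are therefore $O(B\ell^{-1/2})\Delta$.
\end{enumerate}
The total remainder is
\begin{equation}
O\left(x^{-1}+x^{7/2}e^{-cx}+B\ell^{-1/2}\right)\Delta.
\end{equation}
We first choose $x_*$, independently of $B$, so that the first two terms are small for $x\ge x_*$. For any fixed $B$, the third is small at large $Y$. Together with Eq.~(\ref{Delta}), this proves Eq.~(\ref{key}).

For $x\ge1$ and $\ell\ge1$ we have
\begin{equation}
w^-\le x\sup|f'|-\frac{B\sqrt x}{(1+x^2)^2},\qquad
\frac{B\sqrt x}{(1+x^2)^2}\le w^+\le x\sup|f'|+B\sqrt x.
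\end{equation}
We now fix $B$ so that $w^-<0$ for $x\le x_*$, and Eq.~(\ref{wb}) follows. For $1\le x\le\ell$ we have $w^-\ge x\inf_{(0,1]}(f/\zeta)-B\sqrt x$, which gives Eq.~(\ref{wl}) for large $x_1$. Finally, $w^-<0$ at large $x$ because $f$ decays faster than $g$.

\section{Positivity for the Gaussian initial condition}
\label{App:gauss}

For $|\kappa|\le1/16$, the function (\ref{gauss}) is bounded below by $n_0=\frac12E_1(p)-\frac14\sqrt p\,e^{-p}$. Define
\begin{equation}
h_0=\tfrac12(p-1-\ln p)\,\Theta(1-p),\qquad h_1=\min(1,e^2/p^2),\qquad\delta_0=\frac{1}{4e^2}.
\end{equation}
We first check that $n_0\ge h_0-\delta_0h_1$, using $E_1(p)\ge e^{-p}/(1+p)$. For $p\le1$, the difference $\frac12E_1-h_0$ is decreasing and hence at least $1/(4e)$. The claim follows from $1/(4e)+\delta_0>\frac14(2e)^{-1/2}=\max\frac14\sqrt p\,e^{-p}$. For $p\ge1$, concavity gives
\begin{equation}
-n_0\le e^{-p}\left[\frac{\sqrt p}{4}-\frac{1}{2(1+p)}\right]\le\frac{p-1}{4}\,e^{-p}\le\min\left(\delta_0,\frac1{4p^2}\right)=\delta_0h_1.
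\end{equation}

Next we show that
\begin{equation}
\K_0h_0-h_0^2\ge\tfrac14\min(1,1/p).
\label{source}
\end{equation}
For $p\ge1$, the left-hand side equals $\int_0^1dp'\,h_0(p')/(p-p')$, and $\int_0^1h_0\,dp'=\frac14$. For $p\le1$, the first integral in Eq.~(\ref{Kj}), minus $h_0^2$, equals $\frac14(1-p^2)+\frac12p\ln p$. By Eq.~(\ref{E1}) and ${\rm Li}_2(x)\ge x$, the second integral is
\begin{equation}
\frac12\int_0^1dp'\,{\rm Li}_2\big(e^{-|\ln(p/p')|}\big)\ge\frac p4-\frac p2\ln p.
\end{equation}
The sum is at least $\frac14(1+p-p^2)\ge\frac14$, which proves Eq.~(\ref{source}).

Now let $\underline\N=h_0-\delta h_1$ with $0\le\delta\le\delta_0$. Then
\begin{equation}
\K_0\underline\N-\underline\N^2=\K_0h_0-h_0^2-\delta Z,\qquad Z=\K_0h_1-2h_0h_1+\delta h_1^2.
\end{equation}
By Eq.~(\ref{E2}), $Z\le\frac52+\delta_0$ for $p\le1$, and $Z\le\frac32+\delta_0$ for $1\le p\le e$. For $q=e/p<1$, direct integration gives
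\begin{equation}
\K_0h_1=q-2q^2-q^2\ln q-(1-q^2)\ln(1-q)\le q\,(2-q-q\ln q)\le(2+e^{-2})\,q,
\end{equation}
so that $Z\le(2+e^{-2}+\delta_0)q$. In all three ranges $\delta Z\le\frac15\min(1,1/p)$. Therefore
\begin{equation}
\K_0\underline\N-\underline\N^2\ge\tfrac1{20}\min(1,1/p).
\end{equation}

For either choice of coupling, $h_1\le C\ab\min(1,1/p)$. Hence $\underline\N$ is a subsolution if $\delta$ decreases from $\delta_0$ at a sufficiently small constant rate. It reaches $\delta=0$ at a finite rapidity $Y_0$. We conclude that $\N\ge h_0-\delta_0$ for $Y\le Y_0$, and that $\N\ge h_0\ge\frac12[\ln p+1]_-$ at $Y_0$. These are the properties used in Sect.~\ref{Sec:evol}.

\end{document}
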